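# Sorting Evolving Data Against an Adversary

Claude

*Autonomous unpublished manuscript*

## Abstract

In the evolving sorting problem, an algorithm makes one comparison per step and tries to stay close to a hidden order of $n$ items that changes as the algorithm runs. Optimal error $O(n)$ was known when the changes are random, their rate is constant, and comparisons are exact. We remove all three assumptions. We give one algorithm whose expected Kendall tau error is $O(n)$ plus a constant times the distance the items have recently moved, even if an adaptive adversary moves them.

Suppose there are $b$ adjacent swaps per comparison and each answer is correct with probability $(1+\gamma)/2$. We show that the optimal error is $\Theta(\min\{n^2,\,bn/\gamma^2\})$ for adversarial swaps and $\Theta(\min\{n^2,\,n\sqrt b/\gamma\})$ for random swaps. The algorithm attains both bounds without knowing $b$ or the type of evolution. We also show that randomization is necessary against an adversary of bounded average rate.

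## 1. Introduction

### 1.1 Model

A *ranking* is a bijection from a set of $n\ge3$ items to $[n]$. The Kendall tau distance $K(\nu,\rho)$ counts the pairs that $\nu$ and $\rho$ order differently. It is also the least number of adjacent swaps that turn one into the other. The footrule distance $F(\nu,\rho)=\|\nu-\rho\|_1$ satisfies $K\le F\le 2K$ [7].

The initial true ranking $\rho_0$ and the initial estimate $\nu_0$ are arbitrary. Step $t\ge1$ proceeds as follows.

1. The environment chooses the true ranking $\rho_t$. It may use the whole past, including all coins the algorithm has tossed.
2. The algorithm chooses a pair of items, using fresh coins, and is told their order in $\rho_t$. The answer is flipped independently with probability $(1-\gamma)/2$.
3. The algorithm outputs a ranking $\nu_t$.

The parameter $\gamma\in(0,1]$ is known, and $\gamma=1$ gives exact comparisons. As in earlier work, only comparisons are charged. We say that the environment makes $K(\rho_{t-1},\rho_t)$ swaps in step $t$. In the *random swap model*, $\rho_t$ is obtained from $\rho_{t-1}$ by $b$ independent, uniformly random adjacent swaps.

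### 1.2 Previous results

The following results all assume exact comparisons.

- Anagnostopoulos, Kumar, Mahdian and Upfal [4] introduced the random swap model. They achieved error $O(n\log\log n)$ for constant $b$ and proved a lower bound of $\Omega(n)$.
- Besa, Devanny, Eppstein, Goodrich and Johnson [5] proved that repeated insertion sort achieves $O(n)$ for $b=1$. They studied larger rates experimentally [6].
- Giakkoupis, Kiwi and Los [10] proved the strongest previous bounds. Their Naïve Sort compares a random adjacent pair and swaps it if needed. It achieves $O(n)$ with high probability at any constant average rate. Each change may move a uniformly random item by a random amount with mean zero and bounded moment generating function. For growing $b$ they bound the maximum deviation by $O(b\log n)$, which gives error $O(bn\log n)$. They note that their analysis does not work with noisy comparisons.

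I know of no earlier linear bound for sorting under adversarial evolution. Acharya and Mount [1] allow an adversary in a label-tracking problem, but their oracle points toward an item's true location and their algorithm runs faster than the adversary. Alpay and Sarıoğlu [3] analyze recovery from an arbitrary shock when the order stays fixed afterwards.

The algorithms of [5, 10] cannot handle adversarial evolution. They change their list by at most one adjacent swap per step, so an adversary with two swaps per step drives their error to $\Omega(n^2)$. Sorting from scratch takes $\Omega(n\log n)$ steps, during which the adversary can create that many new inversions.

### 1.3 Results

Our algorithm works in phases of $T=\Theta(n/\gamma^2)$ steps. Define the *motion* in phase $k\ge0$ by

$$w^{(k)}_x=\max_{kT\le t\le (k+1)T}|\rho_t(x)-\rho_{kT}(x)|,\qquad W_k=\|w^{(k)}\|_1 .$$

The quantity $W_k$ is at most twice the number of swaps in the phase. It is much smaller when swaps cancel.

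**Theorem 1 (arbitrary evolution).** There are an absolute constant $C$ and a polynomial-time randomized algorithm, depending only on $n$ and $\gamma$, such that the following hold for every environment and all $kT\le t<(k+1)T$.

(a) The expected error satisfies
$$\mathbb E\,F(\nu_t,\rho_t)\le 2^{-k}n^2+C\Big(n+\sum_{j=0}^k2^{-j}\,\mathbb E W_{k-j}\Big).$$

(b) If $k\ge2\log_2 n$, then
$$F(\nu_t,\rho_t)\le C\Big(n+\sum_{j=0}^k2^{-j}W_{k-j}\Big)+Z$$
for a random variable $Z$ with $\mathbb EZ^2\le C\big(n+\max_{j\le k}\mathbb E\|w^{(j)}\|_2^2\big)$.

For example, at constant rate and constant $\gamma$, the expected error in the perturbation model of [10] is $O(n)$ whenever the jump lengths have bounded mean. The jumps need not be independent, centered, or uniformly located.

**Theorem 2 (optimal error at every rate and noise level).** Let $n$ be sufficiently large, let $b\ge1$ be an integer, and let $t\ge Cn\log n/\gamma^2$. All implied constants below are absolute.

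(a) *Adversarial swaps.* If the environment makes at most $bn$ swaps in every $n$ consecutive steps, the algorithm has
$$\mathbb E K(\nu_t,\rho_t)=O(\min\{n^2,\ bn/\gamma^2\}).$$
Conversely, every algorithm has expected error of at least this order on some fixed sequence with at most $b$ swaps per step.

(b) *Random swaps.* In the random swap model, the algorithm has
$$K(\nu_t,\rho_t)=O(\min\{n^2,\ n\sqrt b/\gamma\})$$
in expectation and with probability $1-O(1/n)$. Conversely, every algorithm has expected error of at least this order.

Thus, at constant rate, adversarial evolution costs only a constant factor more than random evolution. The next theorem explains why Theorem 2(a) uses a randomized algorithm and is stated in expectation.

**Theorem 3.** Let $n$ be sufficiently large and let $t\ge n\log n$.

(a) Even if $\gamma=1$, every deterministic algorithm has $K(\nu_t,\rho_t)=\Omega(n\sqrt{\log n})$ on some sequence with at most $n$ swaps in every $n$ consecutive steps.

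(b) Fix $\gamma<1$ and a positive integer $\lambda$. There is $\delta>0$, independent of $n$, such that every algorithm has $\Pr[K(\nu_t,\rho_t)\ge\lambda n/4]\ge\delta$ on some sequence with at most one swap per step.

### 1.4 Approach

The main step is a procedure that uses $O(n/\gamma^2)$ comparisons to halve the error of any list, up to an additive $O(n+W_k)$. It first gives each item a search radius. The radii have total size at most a constant times the current error plus $n+W_k$, yet they cover almost all inversions. Sampling the covered pairs then estimates all ranks at once.

Finding the radii is the difficult part. We can afford only $O(1/\gamma^2)$ comparisons per item on average, there are $\log n$ possible scales, and the adversary can see which item is being examined. We use a maximal inequality to show that the total length of the searches the adversary can spoil is $O(W_k)$.

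Several ingredients come from earlier work. Lemma 6 is an observation from sortedness testing [8]. Improving a ranking by repeated non-uniform sampling of pairs appears, for static data and with polylogarithmic overhead, in [2]. Lemma 8 uses the weighted covering argument of Fefferman and Stein [9]. The lower bound for random swaps uses Liggett's correlation inequality [11].

## 2. The algorithm

We describe one phase. Name the items $1,\dots,n$ by their positions in the current list. This list remains the output until the last step of the phase.

Let $\eta=1/1200$. Let $\varepsilon\le1/800$ be an absolute constant, to be fixed in Section 3. A *scale* is a power of two $L$ with $1\le L<2n$. All intervals are intervals of integers.

### 2.1 Probes and tests

A pair of distinct items is *inverted* at time $t$ if the list and $\rho_t$ order it differently. To *probe* a pair, compare its items. Let $y=1$ if the answer says the pair is inverted and $y=0$ otherwise, and return

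$$\xi=\frac{y-(1-\gamma)/2}{\gamma}.$$

The conditional mean of $\xi$ is the indicator that the pair is currently inverted. A pair of integers that are not distinct members of $[n]$ is never inverted. Probing such a pair spends a step and returns $0$. All returned values satisfy $|\xi|\le1/\gamma$ and lie in a fixed interval of length $1/\gamma$.

A *test of strength* $m\ge1$ on a set $Q$ of ordered pairs makes $\lceil m\ln(2/\varepsilon)/(2\eta^2\gamma^2)\rceil$ probes, each on a fresh uniform member of $Q$. It *passes* if the average returned value is at least $2\eta$.

For the analysis, take the fraction of $Q$ that is inverted and average it over the times of the probes. Call the test *accurate* if the average returned value is within $\eta$ of this number. The environment chooses $\rho_t$ before the pair is drawn, so the Azuma–Hoeffding inequality gives

$$\Pr[\text{test is inaccurate}\mid\text{history before the test}]\le2(\varepsilon/2)^m\le\varepsilon^m. \tag{1}$$

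An accurate test has two properties.

- **(T1)** If at least a $3\eta$ fraction of $Q$ is inverted throughout the phase, the test passes.
- **(T2)** If the test passes, then at some time at least an $\eta$ fraction of $Q$ is inverted.

### 2.2 One phase

**Stage 1: block tests.** For every scale $L$ and every *block* $B=(aL,(a+1)L]$ that meets $[n]$, where $a$ is an integer, let $B^+=((a-1)L,(a+2)L]$. Test $B^+\times B^+$ with strength $\sqrt L$. Let $G_i$ be the largest scale at which the block containing $i$ passes, or $1$ if there is none.

**Stage 2: item tests.** For $i=1,\dots,n$ in order, compute a radius $R_i$ as follows.

1. Let $A_i$ be the largest scale that is at most $\max_{j<i}R_j/(4(i-j)^2)$, or $0$ if there is none. Let $S_i=\max(G_i,A_i)$, and initialize $R_i=S_i$.
2. For $k=1,2,\dots$, do the following. If $R_i$ is the largest scale, stop. Otherwise test $\{(i,j):0<|j-i|\le2R_i\}$ with strength $k$. We call this the test of $i$ at scale $2R_i$. If it passes, double $R_i$. If it fails, stop.

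**Stage 3: scores.** Let
$$P=\{(i,j):1\le i<j\le n,\ j-i\le\max(R_i,R_j)\},\qquad N=\lceil n/(\varepsilon\gamma^2)\rceil .$$
Initialize $s_i=i$. Repeat $N$ times: probe a fresh uniform pair $(i,j)\in P$, obtaining $\xi$, then add $\xi|P|/N$ to $s_i$ and subtract it from $s_j$. The new list is obtained by sorting the items by score.

The inherited radius $A_i$ lets an item skip small scales when its predecessors needed large ones. This keeps the cost linear without any estimate of the current error.

**Lemma 4.** Whatever the answers are, a phase makes $O(n/\gamma^2)$ comparisons.

*Proof.* It suffices to show that the total strength of all tests is $O(n)$. Stage 1 contributes $\sum_L\lceil n/L\rceil\sqrt L=O(n)$.

In Stage 2 we have $S_i\ge R_j/(8(i-j)^2)$ for all $j<i$. Fix $k$, and let $i_0<\dots<i_m$ be the items that run a $k$-th test. Each of them has doubled its radius at least $k-1$ times, so
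$$R_{i_a}\ge 2^{k-4}R_{i_{a-1}}/(i_a-i_{a-1})^2\qquad(1\le a\le m).$$
The gaps $i_a-i_{a-1}$ sum to at most $n$. If $m\ge1$, multiplying these inequalities and applying AM–GM gives
$$2n\ge(2^{k-4}m^2/n^2)^m.$$
Hence $m\le2^{(5-k)/2}n$ or $m\le\log_2(2n)$. Since $k\le\log_2(2n)$, the total strength is at most
$$\sum_k k\big(2^{(5-k)/2}n+\log_2(2n)+1\big)=O(n+\log^3n)=O(n).\qquad\blacksquare$$

We pad every phase with idle steps to a common length $T=\Theta(n/\gamma^2)$, with $T\ge n$.

## 3. One phase halves the error

Condition on the history up to the start of a phase. Let $\sigma$ be the true ranking at that time, and let $e_i=|\sigma(i)-i|$. Let $w$ be the motion vector of the phase. It is random and may depend on the algorithm's coins. Let $e'_i$ be the absolute difference between the new position of $i$ and its true rank at the end of the phase.

Throughout this section $p\in\{1,2\}$. For a random vector $X$, define the norm $[\![X]\!]_p=(\mathbb E\|X\|_p^p)^{1/p}$. The letter $C$ denotes absolute constants that do not depend on $\varepsilon$.

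**Halving Proposition.** If $\varepsilon$ is small enough, then
$$[\![e']\!]_p\le\tfrac12\|e\|_p+C\big(n^{1/p}+[\![w]\!]_p\big). \tag{2}$$
Moreover, there is a random variable $Z$ such that
$$\|e'\|_1\le\tfrac12\|e\|_1+C(n+\|w\|_1)+Z,\qquad \mathbb EZ^2\le C\big(n+\|e\|_2^2+\mathbb E\|w\|_2^2\big). \tag{3}$$

The bounds on expected error need only (2) with $p=1$.

### 3.1 Counting pairs

For $r\in\mathbb R_{\ge0}^n$, let $\deg_r(i)$ be the number of $j\in[n]\setminus\{i\}$ with $|i-j|\le\max(r_i,r_j)$.

**Lemma 5.** $\|\deg_r\|_p\le5\|r\|_p$.

*Proof.* Say that $j$ *covers* $i$ if $0<|i-j|\le r_j$, and let $c_i$ be the number of items covering $i$. Item $j$ covers at most $2r_j$ items. Thus $\deg_r\le2r+c$ and $\|c\|_1\le2\|r\|_1$.

The items covering $i$ lie at distances at least $1,1,2,2,\dots$ from it, so their radii sum to at least $c_i^2/4$. Summing over $i$ gives $\|c\|_2^2\le8\|r\|_2^2$. Finally, $2+\sqrt8<5$. $\blacksquare$

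Define three counts for each item $i$:

- $d_i$ is the number of items inverted with $i$ under $\sigma$;
- $D_i$ is the number of items inverted with $i$ at some time in the phase;
- $u_i$ is the number of items whose true order relative to $i$ changes during the phase.

If two rankings order a pair differently, the distance between the two items in the first ranking is at most the sum of their displacements. It is therefore at most twice the larger displacement. Apply Lemma 5 with radii $2e$, then with radii $2(e+w)$, and then with radii $2w$ after indexing the items by $\sigma$. This gives

$$\|d\|_p\le10\|e\|_p,\qquad\|D\|_p\le10(\|e\|_p+\|w\|_p),\qquad\|u\|_p\le10\|w\|_p. \tag{4}$$

### 3.2 The radii are large enough

Let $H_i$ be the largest scale $L$ such that one of $(i,i+L]$ and $[i-L,i)$ contains at least $L/4$ items inverted with $i$ under $\sigma$. Put $H_i=0$ if there is no such scale. The vector $H$ is fixed at the start of the phase. Since $H\le4d$,

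$$\|H\|_p\le40\|e\|_p. \tag{5}$$

**Lemma 6.** If $i<j$ are inverted under $\sigma$, then $j-i\le\max(H_i,H_j)$.

*Proof.* Every item between $i$ and $j$ is inverted with at least one of them. So one of the two is inverted with at least $(j-i)/2$ items of $[i,j]$. Take the scale $L$ with $j-i\le L<2(j-i)$. $\blacksquare$

We would therefore like $R_i\ge H_i$. The adversary can prevent this for particular items, and we now measure its ability to do so.

For an integer threshold $\theta$, let $X_\theta$ be the set of items that *cross* $\theta$. These are the items whose rank is at most $\theta$ at some time in the phase and greater than $\theta$ at another, where the starting time is included. Call $\theta$ *busy at* $i$ if some finite interval $J\subset\mathbb Z$ containing $i$ satisfies $|X_\theta\cap J|\ge|J|/64$. Let $z_i$ be the number of thresholds that are busy at $i$.

Call $i$ *lucky* if all its item tests, and the tests of all blocks containing it, are accurate. By (1),

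$$\Pr[i\text{ is unlucky}]\le\sum_{k\ge1}\varepsilon^k+\sum_L\varepsilon^{\sqrt L}\le C\varepsilon. \tag{6}$$

The next two lemmas hold for every outcome of the phase.

**Lemma 7.** If $i$ is lucky and $H_i>8z_i$, then $R_i\ge H_i$.

*Proof.* Write $h=H_i$. Assume that at least $h/4$ items $j\in(i,i+h]$ have $\sigma(j)<\sigma(i)$. The other case is symmetric.

Since $z_i<h/8$, one of the thresholds $\sigma(i)-1,\dots,\sigma(i)-\lceil h/8\rceil$ is not busy at $i$. Fix such a threshold $\theta$. Then $i\notin X_\theta$, and for every scale $L$,

$$|X_\theta\cap(i,i+L]|<(L+1)/64\le L/32. \tag{7}$$

Call an item $j$ *low* if $\sigma(j)\le\theta$ and *high* otherwise. Item $i$ is high. Let $a(L)$ be the number of low items in $(i,i+L]$. Fewer than $h/8$ ranks lie strictly between $\theta$ and $\sigma(i)$, so $a(h)>h/8$. Let $L_0$ be the smallest scale such that $a(L)>L/8$ for all scales $L\in[L_0,h]$.

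*The search starts at scale $L_0$ or above.* This is clear if $L_0=1$. Otherwise $a(L_0/2)\le L_0/16$. The second half of $(i,i+L_0]$ then contains more than $L_0/16$ low items. In particular the first half lies inside $[n]$, so it contains at least $7L_0/16$ high items.

By (7), at least $L_0/32$ of these low items and at least $13L_0/32$ of these high items never cross $\theta$. Every such high–low pair is inverted throughout the phase. Let $B$ be the block of scale $L_0$ containing $i$. These pairs lie in $B^+$. Counted in both orders, they form at least the fraction
$$\frac{2\cdot13}{32^2\cdot9}>\frac1{400}=3\eta$$
of $B^+\times B^+$. By (T1), $S_i\ge G_i\ge L_0$.

*The search does not stop before $h$.* Let $L\in[L_0,h]$ be a scale. By (7), at least $3L/32$ low items of $(i,i+L]$ never cross $\theta$. They are inverted with $i$ throughout the phase. They account for at least a $3/64>3\eta$ fraction of the pairs in the test of $i$ at scale $L$. By (T1), that test passes if it is run. Hence $R_i\ge h$. $\blacksquare$

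**Lemma 8.** $\|z\|_p\le C\|w\|_p$.

*Proof.* Let $g\ge0$ be a function on $\mathbb Z$ supported on $[n]$. Let $g^*(x)$ be the supremum of the averages of $g$ over finite intervals containing $x$. The Hardy–Littlewood maximal inequality states that $\|g^*\|_2\le C\|g\|_2$.

Fix $\theta$. The items at which $\theta$ is busy are covered by finitely many intervals $J$ with $|J|\le64|X_\theta\cap J|$. In a minimal subcover, each integer lies in at most two intervals. For each interval in the subcover,
$$\sum_{i\in J}g(i)\le|J|\min_{x\in J}g^*(x)\le64\sum_{x\in X_\theta\cap J}g^*(x).$$
Therefore
$$\sum_{i:\ \theta\text{ busy at }i}g(i)\le128\sum_{x\in X_\theta}g^*(x).$$
Item $x$ crosses at most $2w_x$ thresholds. Summing over $\theta$ gives
$$\sum_iz_i\,g(i)\le256\sum_xw_x\,g^*(x).$$
For $p=1$, take $g=1$ on $[n]$. For $p=2$, take $g=z$ and apply Cauchy–Schwarz and the maximal inequality. $\blacksquare$

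Let $m_i$ be the number of pairs containing $i$ that are inverted under $\sigma$ and missing from $P$. Let $U_i=H_i$ if $i$ is unlucky, and $U_i=0$ otherwise.

Put $r_i=H_i\mathbf 1[R_i<H_i]$. Lemma 6 gives $m\le\deg_r$, and Lemma 7 gives $r\le8z+U$. Using Lemmas 5 and 8, and then (5) and (6), we obtain

$$\|m\|_p\le C\|w\|_p+5\|U\|_p,\qquad[\![U]\!]_p\le C\sqrt\varepsilon\,\|e\|_p. \tag{8}$$

### 3.3 The radii are not too large

Define the following quantities, each equal to $0$ if no such scale exists:

- $G^\circ_i$ is the largest scale at which the block containing $i$ passes an accurate test;
- $V_i$ is the largest scale at which the block containing $i$ has an inaccurate test;
- $Y_i$ is the largest scale at which $i$ passes an inaccurate item test.

**Lemma 9.** For every outcome,
$$\|R\|_p\le C\big(n^{1/p}+\|e\|_p+\|w\|_p\big)+2\|V\|_p+2\|Y\|_p. \tag{9}$$
Moreover,
$$[\![R]\!]_p\le C\big(n^{1/p}+\|e\|_p+[\![w]\!]_p\big). \tag{10}$$

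*Proof.* If $R_i>S_i$, then $i$ passed a test at scale $R_i$. If that test was accurate, (T2) gives $D_i\ge2\eta R_i$. Hence
$$R_i\le1+A_i+G^\circ_i+V_i+Y_i+D_i/(2\eta).$$
We have $A_i\le\sum_{g=1}^{i-1}R_{i-g}/(4g^2)$, so the triangle inequality gives $\|A\|_p\le\frac12\|R\|_p$.

Next suppose that a block $B$ of scale $L$ passes an accurate test. By (T2), at some time $B^+$ contains at least $9\eta L^2$ inverted ordered pairs. Items with $D_j<\eta L$ are the first coordinate of at most $3\eta L^2$ of these pairs. Any other item is the first coordinate of at most $3L$ of them. So at least $2\eta L$ items $j\in B^+$ have $D_j\ge\eta L$.

Each item lies in at most three sets $B^+$ of a given scale. Thus the blocks of scale $L$ that pass accurate tests contain at most $\frac3{2\eta}\,|\{j:D_j\ge\eta L\}|$ items in total. It follows that
$$\|G^\circ\|_p^p\le\frac3{2\eta}\sum_j\ \sum_{L\le D_j/\eta}L^p\le C\|D\|_p^p .$$
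Together with (4), this proves (9).

By (1), $\mathbb EV_i^p\le\sum_LL^2\varepsilon^{\sqrt L}\le C$. The $k$-th test of $i$ is at scale $2^kS_i$, so

$$\mathbb E[Y_i^p\mid\text{history before the tests of }i]\le\sum_{k\ge1}\varepsilon^k(2^kS_i)^p\le8\varepsilon S_i^p. \tag{11}$$

Since $S\le R$ and $8\varepsilon\le1/100$, we get $[\![Y]\!]_p\le\frac1{10}[\![R]\!]_p$. Substituting into (9) and rearranging proves (10). $\blacksquare$

### 3.4 The scores, and proof of (2)

In Stage 3, subtract from each score update its conditional mean given the past and the current true ranking. Let $M\in\mathbb R^n$ be the sum of these centered updates.

Then $s_i-M_i$ is the average, over the $N$ probe times, of
$$i+|\{j:(i,j)\in P\text{ is inverted}\}|-|\{j:(j,i)\in P\text{ is inverted}\}|.$$
Evaluating this expression under $\sigma$ instead of the current ranking changes it by at most $u_i$. Replacing $P$ by the set of all pairs then changes it by at most $m_i$, and the result is exactly $\sigma(i)$. Hence
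$$|s_i-\sigma(i)|\le u_i+m_i+|M_i|.$$

By the rearrangement inequality, the new ranking $\nu'$ minimizes $\|\nu'-s\|_p$ among all rankings. Therefore $\|\nu'-\sigma\|_p\le2\|s-\sigma\|_p$. Also $\|e'\|_p\le\|\nu'-\sigma\|_p+\|w\|_p$. By (4) and (8),

$$\|e'\|_p\le C\|w\|_p+10\|U\|_p+2\|M\|_p. \tag{12}$$

Condition on the history before Stage 3. Let $\Delta=\deg_R$, whose average entry is $\bar\Delta=2|P|/n$. Each probe involves $i$ with probability $\Delta_i/|P|$. Martingale increments are orthogonal, so
$$\mathbb EM_i^2\le N\cdot\frac{|P|^2}{N^2\gamma^2}\cdot\frac{\Delta_i}{|P|}\le\varepsilon\bar\Delta\Delta_i .$$
By Cauchy–Schwarz,
$$\mathbb E\|M\|_2^2\le\varepsilon n\bar\Delta^2\le\varepsilon\|\Delta\|_2^2,\qquad\mathbb E\|M\|_1\le\sqrt\varepsilon\,n\bar\Delta=\sqrt\varepsilon\,\|\Delta\|_1 .$$
Removing the conditioning and applying Lemma 5 gives $[\![M]\!]_p\le5\sqrt\varepsilon\,[\![R]\!]_p$. Inserting this, (8) and (10) into (12) yields
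$$[\![e']\!]_p\le C\sqrt\varepsilon\,\|e\|_p+C\big(n^{1/p}+[\![w]\!]_p\big).$$
This proves (2) for small enough $\varepsilon$.

### 3.5 Fluctuations, and proof of (3)

Call a random variable *small* if its second moment is at most $C(n+\|e\|_2^2+\mathbb E\|w\|_2^2)$.

We use the following fact. A sum of terms revealed one at a time equals the sum of their conditional means plus a martingale. The second moment of that martingale is at most the sum of the second moments of the terms. We apply this to three sums.

**Block tests.** Let
$$I_1=\sum_B\mathbf 1[\text{the test of }B\text{ is inaccurate}]\sum_{i\in B\cap[n]}(H_i+|B|).$$
The conditional means sum to at most $\sum_L\varepsilon^{\sqrt L}(\|H\|_1+nL)\le C\varepsilon(\|e\|_1+n)$. By Cauchy–Schwarz, the second moments sum to at most $\sum_L\varepsilon^{\sqrt L}L\sum_i(H_i+L)^2\le C(\|e\|_2^2+n)$.

**Item tests.** Let
$$I_2=\sum_iH_i\,\mathbf 1[\text{some item test of }i\text{ is inaccurate}].$$
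The conditional means sum to at most $2\varepsilon\|H\|_1$. The second moments sum to at most $\|H\|_2^2$.

**False passes.** For $\|Y\|_1=\sum_iY_i$, the conditional means sum to at most $8\varepsilon\|R\|_1$ by (11). The second moments sum to at most $\mathbb E\|R\|_2^2$, which is bounded by (10).

All three martingales are therefore small. We have $\|V\|_1\le I_1$ and $\|U\|_1\le I_1+I_2$. Using (9), we conclude that
$$\|U\|_1\le C\varepsilon(\|e\|_1+n)+\text{small},\qquad\|R\|_1\le C(n+\|e\|_1+\|w\|_1)+\text{small}.$$

It remains to bound $\|M\|_1=\max_{v\in\{\pm1\}^n}\langle v,M\rangle$. For fixed $v$, each probe changes $\langle v,s\rangle$ by at most $2|P|/(N\gamma)$ in absolute value. Azuma–Hoeffding gives
$$\Pr\big[\langle v,M\rangle>4\sqrt\varepsilon\,|P|\big]\le\exp(-2\varepsilon N\gamma^2)\le\exp(-2n).$$
So, outside an event $\mathcal E$ of probability at most $\exp(-n)$, we have $\|M\|_1\le4\sqrt\varepsilon\,|P|\le C\sqrt\varepsilon\,\|R\|_1$. On $\mathcal E$ we use $\|e'\|_1\le n^2$, and $n^2\mathbf 1_{\mathcal E}$ is small.

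Now (12) gives
$$\|e'\|_1\le C\sqrt\varepsilon\,\|e\|_1+C(n+\|w\|_1)+\text{small}.$$
Fixing a sufficiently small $\varepsilon$ completes the proof of the Halving Proposition. $\blacksquare$

## 4. The upper bounds

**Proof of Theorem 1.** Let $e^{(k)}$ be the error vector at time $kT$. For $kT\le t<(k+1)T$ we have $F(\nu_t,\rho_t)\le\|e^{(k)}\|_1+W_k$. Iterating (2) with $p=1$, starting from $\|e^{(0)}\|_1\le n^2$, proves (a).

For (b), let $\omega^2=n+\max_{j\le k}\mathbb E\|w^{(j)}\|_2^2$. Iterating (2) with $p=2$ and using Minkowski's inequality gives
$$(\mathbb E\|e^{(j)}\|_2^2)^{1/2}\le2^{-j}n^{3/2}+C\omega\qquad(j\le k).$$
Now iterate (3), and let $Z_j$ be its remainder in phase $j$. The total remainder is $Z=\sum_{j<k}2^{-(k-1-j)}Z_j$. For $k\ge2\log_2n$,
$$(\mathbb EZ^2)^{1/2}\le C(k2^{-k}n^{3/2}+\omega)\le C\omega,$$
and the initial error contributes at most $2^{-k}n^2\le1$. $\blacksquare$

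**Upper bound in Theorem 2(a).** A phase contains at most $bn\lceil T/n\rceil\le2bT$ swaps, so $W_k\le4bT$. Apply Theorem 1(a) and the trivial bound $K\le n^2$. $\blacksquare$

For random swaps we need a sharper estimate of the motion.

**Lemma 10.** Apply $m\ge1$ independent uniform adjacent swaps to a ranking. Let $w_x$ be the largest absolute displacement of item $x$ along the way, and let $\ell=\lceil\sqrt{m/n}\,\rceil$. Then
$$\mathbb Ew_x^2\le12\ell^2,\qquad\Pr[\|w\|_1\ge17n\ell]\le\exp(-n).$$

*Proof.* Consider the lazy walk on $\mathbb Z$ that moves in each direction with probability $1/(n-1)$. The rank of $x$ is distributed as this walk folded into $[n]$ by reflections at $\frac12$ and $n+\frac12$. Folding is $1$-Lipschitz, so Doob's inequality gives $\mathbb Ew_x^2\le8m/(n-1)\le12\ell^2$.

The second claim is trivial if $\ell\ge n$, so assume $\ell<n$. If $\|w\|_1\ge17n\ell$, then $\sum_x\lfloor w_x/\ell\rfloor\ge16n$. Hence there is $a\in\mathbb Z^n$ with $\|a\|_1=16n$ such that the signed displacement of each item $x$ equals $a_x\ell$ at some time. There are at most $2^{18n}$ such vectors.

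Fix $a$. Freeze the displacement of each $x$ when it first equals $a_x\ell$, multiply it by the sign of $a_x$, and sum over $x$. A swap changes this sum by at most $2$ in absolute value. Only the items at ranks $1$ and $n$ have nonzero drift, so the total drift is at most $2m/(n-1)\le3n\ell$. By Azuma–Hoeffding, the sum ends at $16n\ell$ with probability at most
$$\exp\big(-2(12n\ell)^2/(16m)\big)\le\exp(-18n).$$
A union bound over $a$ finishes the proof. $\blacksquare$

**Upper bound in Theorem 2(b).** Apply Lemma 10 with $m=bT$, so that $\ell=O(\sqrt b/\gamma)$. Theorem 1(a) gives expected error $O(n\ell)$.

With probability $1-O(\exp(-n)\log n)$, each of the last $\lceil2\log_2n\rceil$ phases has $W_j\le17n\ell$. Earlier phases contribute $O(1)$ to the sum in Theorem 1(b), because $W_j\le n^2$. Finally, $\mathbb EZ^2=O(n\ell^2)$, so $\Pr[Z>n\ell]=O(1/n)$. $\blacksquare$

## 5. The lower bounds in Theorem 2

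Anagnostopoulos et al. [4] proved that, in the random swap model with $b=\gamma=1$, every algorithm has expected error $\Omega(n)$ at every time $t\ge n$. An algorithm can simulate noise by flipping answers, and a larger rate by idling. This proves both lower bounds when $b/\gamma^2$ is at most any given constant. From now on, assume that $b/\gamma^2$ exceeds a sufficiently large absolute constant.

**Lemma 11.** Let $(\rho_s)$ be a random sequence independent of the algorithm and the noise. Let $\kappa n\ge4$ and $h=\lfloor\kappa n/(4\gamma^2)\rfloor\le t$. Suppose that for every ranking $\nu$,
$$\Pr[F(\nu,\rho_t)\le r\mid\rho_0,\dots,\rho_{t-h}]\le\exp(-\kappa n).$$
Then every algorithm has $\Pr[F(\nu_t,\rho_t)\le r]\le1/2$.

*Proof.* Condition on the first $t-h$ steps and on all the algorithm's coins. Let $\mu_1$ be the joint law of the remaining rankings and the last $h$ answers. Let $\mu_0$ be the law in which those answers are replaced by independent fair bits.

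A bit with bias $\gamma$ has relative entropy at most $\gamma^2$ with respect to a fair bit. By the chain rule, $\mathrm{KL}(\mu_1\|\mu_0)\le h\gamma^2$. Under $\mu_0$ the output is independent of $\rho_t$, so the event $\mathcal E=\{F(\nu_t,\rho_t)\le r\}$ has $\mu_0(\mathcal E)\le\exp(-\kappa n)$. The data processing inequality gives
$$\mu_1(\mathcal E)\,\kappa n\le h\gamma^2+\ln2\le\kappa n/2.\qquad\blacksquare$$

### 5.1 Adversarial swaps

Take $\kappa=1/32$, take $h$ as in Lemma 11, and let $L=\min(\lfloor n/2\rfloor,\lfloor bh/n\rfloor)\ge1$. Form $\lfloor n/(2L)\rfloor$ disjoint groups of $2L$ consecutive ranks, and within each group pair the items at distance $L$. This gives $g\ge n/4$ disjoint pairs.

Keep the order fixed until time $t-h$. Then transpose each pair independently with probability $1/2$. This needs at most $g(2L-1)\le nL\le bh$ adjacent swaps, so it can be completed by time $t$.

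Fix $\nu$. Independently for each pair, with probability at least $1/2$ its first item ends at distance at least $L/2$ from its rank in $\nu$. If $F(\nu,\rho_t)\le nL/32$, this happens for at most $g/4$ pairs. By Hoeffding's inequality, that has probability at most $\exp(-g/8)\le\exp(-n/32)$.

Lemma 11 gives expected error $\Omega(nL)=\Omega(\min\{n^2,bn/\gamma^2\})$. By averaging, some fixed sequence attains this bound. $\blacksquare$

### 5.2 Random swaps

Take $\kappa=1/1024$ and $h$ as in Lemma 11. Let $m=\min(bh,n^3)$ and $\tau=m/(n-1)\ge4$. Condition on the evolution before the last $m$ swaps. Define
$$q=\lceil n/\sqrt\tau\,\rceil\in[1,n-1],\qquad\phi(y)=\cos\frac{\pi q(y-\frac12)}n,\qquad r=\frac{n^2}{8\pi q}.$$
The function $\phi$ is an eigenfunction of the Laplacian of the path on $[n]$, with eigenvalue
$$\lambda=2(1-\cos(\pi q/n))\ge4q^2/n^2\ge4/\tau.$$
It satisfies $\sum_y\phi(y)=0$ and $\sum_y\phi(y)^2=n/2$.

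Fix $\nu$ and let $S=\{x:\phi(\nu(x))>0\}$. Then $\sum_{x\in S}\phi(\nu(x))=\frac12\sum_y|\phi(y)|\ge n/4$. Since $\phi$ is $(\pi q/n)$-Lipschitz,

$$F(\nu,\rho_t)\le r\quad\Longrightarrow\quad\sum_{x\in S}\phi(\rho_t(x))\ge n/8. \tag{13}$$

For the moment, replace the last $m$ swaps by the continuous-time process that swaps each adjacent pair of ranks at rate $1$, run for time $\tau$. Let $\mathcal A_s$ be the set of ranks occupied by $S$ at time $s$, and let $\mathcal L$ be the generator of this set-valued process. With $a=1/32$, put
$$f_s(y)=1+a^2+a\exp(-\lambda s)\phi(y),\qquad\Phi_s(\mathcal A)=\prod_{y\in\mathcal A}f_s(y).$$
The function $f$ is positive and solves the heat equation on the path. In $\partial_s\Phi_s$, the edges with exactly one endpoint in $\mathcal A$ contribute $\mathcal L\Phi_s$. The edges with both endpoints in $\mathcal A$ contribute
$$(\partial_s-\mathcal L)\Phi_s(\mathcal A)=\sum_{y:\ y,y+1\in\mathcal A}\big(f_s(y)-f_s(y+1)\big)^2\prod_{y'\in\mathcal A\setminus\{y,y+1\}}f_s(y')\ge0.$$
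Thus $\mathbb E\,\Phi_{\tau-s}(\mathcal A_s)$ is nonincreasing in $s$. This is a special case of Liggett's inequality [11, Chapter VIII].

We have $\exp(a\phi)\le f_0$ and $\exp(-\lambda\tau)\le a$. Therefore
$$\mathbb E\exp\Big(a\sum_{y\in\mathcal A_\tau}\phi(y)\Big)\le\mathbb E\,\Phi_0(\mathcal A_\tau)\le\Phi_\tau(\mathcal A_0)\le\exp(2a^2n).$$
By Markov's inequality, the event on the right of (13) has probability at most $\exp(2a^2n-an/8)=\exp(-n/512)$ in the continuous process.

That process makes a Poisson number of swaps with mean $m$. The number equals $m$ with probability at least $1/(3\sqrt m)$. So in the original model, for large $n$,
$$\Pr[F(\nu,\rho_t)\le r]\le3n^{3/2}\exp(-n/512)\le\exp(-\kappa n).$$
Lemma 11 now gives expected error
$$\Omega(r)=\Omega(\min\{n^2,n\sqrt\tau\})=\Omega(\min\{n^2,n\sqrt b/\gamma\}).\qquad\blacksquare$$

## 6. Proof of Theorem 3

**(a)** Run the deterministic algorithm on the constant identity order. This fixes its queries and its output at time $t$. We construct a second sequence that gives the same answers and ends far from the identity.

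Let $J=\lfloor\sqrt{\log_2n}/4\rfloor$, and divide the last $Jn$ steps into $J$ rounds of $n$ steps. A *cell* of scale $L$ is an interval $(2aL,2(a+1)L]\subseteq[n]$, where $a$ is an integer. A query *splits* a cell if it has one item in each half. Each query splits at most one cell, over all scales.

In each round, fewer than $J$ scales have more than $n/J$ splitting queries. There are at least $J^2$ scales in $[J,n^{1/3}]$. So some scale $L$ in this range has at most $n/J$ splitting queries in every round.

There are at least $n/(3L)$ cells of scale $L$. Discard those that are split more than $12L$ times in the $J$ rounds. Between $n/(4L)$ and $n/(2L)$ cells remain. Select each independently with probability $cJ/L$, where $c=1/100$.

In any one round, the number of queries that split selected cells has mean at most $cn/L$ and variance at most $12cn$. By Chebyshev's inequality it exceeds $2cn/L$ with probability $O(n^{-1/3})$. The number $g$ of selected cells is binomial, with mean tending to infinity. Hence there is a selection such that

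- $cJn/8\le gL^2\le cJn$, and
- in every round, at most $2cn/L$ queries split selected cells.

Define a background order that exchanges the two halves of every selected cell, keeping each half in order. This takes $gL^2$ adjacent swaps, which we spread evenly over the last $Jn$ steps. Every pair inverted in the background order splits a selected cell.

Let the true order at each step be the background order, with one exception. If the queried pair is inverted in the background order, transpose its two items for that step only. Making and undoing this transposition costs at most $8L$ swaps. Any $n$ consecutive steps then contain at most
$$cn+1+2\cdot(2cn/L)\cdot8L=33cn+1\le n$$
swaps.

All answers agree with the identity, so the output at time $t$ is the same for both sequences. Their final rankings are at distance at least $gL^2-4L=\Omega(Jn)$. On one of them, the error is $\Omega(n\sqrt{\log n})$.

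**(b)** Run the algorithm on the constant identity order. If its error at time $t$ is at least $\lambda n/4$ with probability at least $1/2$, we are done. Assume otherwise.

By averaging, there is a set $S$ of $\lambda$ items among the lowest $\lfloor n/2\rfloor$ such that at most $6\lambda^2$ of the last $\lambda n$ queries involve $S$ in expectation. Then, with probability at least $1/4$, the output is at distance less than $\lambda n/4$ from the identity and at most $24\lambda^2$ of these queries involve $S$.

Now consider the sequence that moves $S$ to the top during the last $\lambda n$ steps, leaving the other items in order. It needs at most one swap per step and ends at distance at least $\lambda n/2$ from the identity. Only queries involving $S$ can have a different answer distribution. So under this sequence the event above has probability at least
$$\delta=\frac14\Big(\frac{1-\gamma}{1+\gamma}\Big)^{24\lambda^2}.$$
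On that event the error is at least $\lambda n/4$. $\blacksquare$

## 7. Limitations and open problems

The constants are large, and no attempt was made to reduce them. The algorithm uses the exact value of $\gamma$. We do not recover the maximum-deviation bound of [10], and we do not analyze Naïve Sort itself under noise.

The adversary in Theorem 3(a) makes its swaps in bursts. It remains open whether a deterministic algorithm can achieve error $O(n)$ against an adversary limited to a constant number of swaps in every single step. It is also open whether $n\sqrt{\log n}$ is the optimal deterministic error when bursts are allowed.

## References

1. A. Acharya and D. M. Mount. Optimally tracking labels on an evolving tree. arXiv:2203.16264, 2022.
2. N. Ailon, R. Begleiter and E. Ezra. Active learning using smooth relative regret approximations with applications. *Journal of Machine Learning Research* 15, 2014.
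3. F. Alpay and L. Sarıoğlu. Comparison patrols on drifting orders: certified rank maintenance, evolving planar maxima, and selection under drifting fitness. arXiv:2606.15022, 2026.
4. A. Anagnostopoulos, R. Kumar, M. Mahdian and E. Upfal. Sorting and selection on dynamic data. *Theoretical Computer Science* 412, 2011.
5. J. J. Besa, W. E. Devanny, D. Eppstein, M. T. Goodrich and T. Johnson. Optimally sorting evolving data. *ICALP*, 2018. arXiv:1805.03350.
6. J. J. Besa, W. E. Devanny, D. Eppstein, M. T. Goodrich and T. Johnson. Quadratic time algorithms appear to be optimal for sorting evolving data. *ALENEX*, 2018. arXiv:1805.05443.
7. P. Diaconis and R. L. Graham. Spearman's footrule as a measure of disarray. *Journal of the Royal Statistical Society, Series B* 39, 1977.
8. F. Ergün, S. Kannan, R. Kumar, R. Rubinfeld and M. Viswanathan. Spot-checkers. *Journal of Computer and System Sciences* 60, 2000.
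9. C. Fefferman and E. M. Stein. Some maximal inequalities. *American Journal of Mathematics* 93, 1971.
10. G. Giakkoupis, M. Kiwi and D. Los. Naively sorting evolving data is optimal and robust. *FOCS*, 2024. arXiv:2404.08162.
11. T. M. Liggett. *Interacting Particle Systems*. Springer, 1985.
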